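# Global Existence and Uniform in Time Bounds of $L^\infty$ Solutions of Thermal Diffusive Combustion Systems with Several Reactants on $R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study one step combustion on $R^n$ with $N\ge1$ reactants, reaction rate $f(v)u_1^{\alpha_1}\cdots u_N^{\alpha_N}$, and bounded nonnegative initial data. For one reactant, Collet and Xin bounded the temperature $v$ by $O(\log\log t)$. Recent papers remove this factor, using constant diffusivities and the exhaustion of the fuel in hot regions. With two reactants a hot region may carry a diffusion flame forever. We prove that $v$ is nevertheless bounded uniformly in time, for any $N$ and $n$. The diffusion matrices may be merely measurable and may depend on the temperature, and one reactant may be degenerate or immobile. For one or two reactants with power or Arrhenius kinetics, the bound is the same for all Lewis numbers larger than one. The main tool is an estimate of the heat release that is summable over dyadic scales. With two degenerate reactants, we show that $v$ can grow like $\log t$ along a sequence of times.

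# 1 Introduction

The subject of this paper is the combustion system

$$
\begin{aligned}
u_{i,t}&=\nabla\cdot(A_i\nabla u_i)-\omega,\qquad i=1,\dots,N,\\
v_t&=\nabla\cdot(A_0\nabla v)+\omega,\qquad \omega=f(v)\,u_1^{\alpha_1}\cdots u_N^{\alpha_N},
\end{aligned}\tag{1.1}
$$

for $x\in R^n$, with nonnegative data $(v,u_1,\dots,u_N)|_{t=0}=(a_0,a_1,\dots,a_N)$ in $L^\infty(R^n)$. Here $\alpha_i\ge1$, $\alpha=\sum\alpha_i$, and $f\ge0$ is locally Lipschitz on $[0,\infty)$. The $u_i$ are the concentrations of the reactants of an irreversible reaction, divided by their stoichiometric coefficients. The unknown $v$ is the temperature, or the concentration of an autocatalytic product. When $A_j=d_jI$, the ratios $d_0/d_i$ are the Lewis numbers. The case $N=2$ describes a fuel and an oxidizer, and with $d_2=0$ it describes a solid smoldering in a gas.

The $u_i$ are bounded by the maximum principle, and the question is whether $v$ is bounded. Most of what is known concerns $N=1$, $\alpha_1=1$ and $A_j=d_jI$. If $d_1\ge d_0$, the comparison of heat kernels of Martin and Pierre [10] gives a uniform bound. For $d_1<d_0$ and $f=v^m$, Collet and Xin [3] proved global existence and $\|v(t)\|_\infty=O(\log\log t)$. Herrero, Lacey and Velázquez [7] obtained global existence for $f=e^v$.

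Uniform bounds for $d_1<d_0$ are recent. La, Roquejoffre and Ryzhik [8] treated subexponential rates that are linear near zero. Leontev and Ryzhik [9] included ignition and Arrhenius rates. Wang [13] reached $f\le c\exp(v^\rho)$ with $\rho<d_0/(d_0-d_1)$, and in [14] he constructed blowup above this exponent for $d_0/d_1$ near one. On bounded domains, see Douaifia and Abdelmalek [5] for the same range of $\rho$, and Fitzgibbon, Morgan, Tang and Yin [6] for discontinuous coefficients.

The proofs in [9], [13] rest on the inequality $\omega\ge cu_1$ in hot regions, which makes the fuel decay there. For $N\ge2$ this inequality is lost. Fuel and oxidizer can occupy adjacent parts of a hot region, neither of them decays, and heat is released along their interface at all times. To our knowledge, no uniform bound has been proved on $R^n$ when $N\ge2$ and all $d_i<d_0$, even for $\omega=u_1u_2v$. The same proofs also use the explicit heat kernels, and so do not cover variable coefficients.

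We replace decay in time by summability over scales. By a local energy estimate, each dyadic scale contributes $O(1)$ to the temperature. In a hot region the reactants are nearly segregated. At each scale, therefore, either the last reactant is scarce, or the supremum of another one drops on passing to smaller scales. These drops telescope, so the total contribution of the hot scales is $O(1)$. A stopping time argument shows that all but boundedly many relevant scales below a near maximum of $v$ are hot. The distinction between hot and cold regions is already central in [9], and alternatives of the above kind are familiar from the Stefan problem [2].

We take matrices $A_j(t,x,v)$ that are measurable in $(t,x)$, continuous in $v$, and not necessarily symmetric. Let $\Lambda\ge1$ and $0<\epsilon\le1$ be constants. Let $\kappa>0$ be a nondecreasing function on $[0,\infty)$ with $\kappa(2s)\le\Lambda\kappa(s)$. Put $\kappa_0=\kappa$ and $\kappa_i=\epsilon^2\kappa$ for $i\ge1$. We assume that for all $\xi\in R^n$

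$$
|A_j\xi|^2\le\Lambda\kappa_j(v)\,A_j\xi\cdot\xi,\qquad 0\le j\le N,\tag{1.2}
$$

$$
A_j\xi\cdot\xi\ge\Lambda^{-1}\kappa_j(v)|\xi|^2,\qquad 0\le j\le N-1.\tag{1.3}
$$

No quantitative lower bound is imposed on $A_N$. In order to construct solutions, we suppose that either $A_N\equiv0$, or $A_N$ is uniformly positive definite when $t$ and $v$ stay bounded.

A solution on $[0,T]$ consists of nonnegative bounded functions in $C([0,T];L^2_{loc})$, with gradients in $L^2(0,T;L^2_{loc})$, that satisfy (1.1) weakly. No gradient is required of $u_N$ if $A_N\equiv0$. Set

$$
K=\max_{1\le i\le N}\|a_i\|_\infty,\qquad L(M)=1+\log\frac{\max_{[0,M]}f}{\min_{[M/2,M]}f},
$$

with $L(M)=\infty$ if the minimum vanishes. We exclude the trivial case $K=0$, and prove the following.

**Theorem 1.1** *Under the above assumptions there is a constant $C=C(n,N,\alpha,\Lambda)$, independent of $\epsilon$, with the following property. If*

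$$
M\ge2\|a_0\|_\infty,\qquad M>CK\,L(M),\tag{1.4}
$$

*then (1.1) has a global solution, and every solution satisfies, for all $t$,*

$$
\|u_i(t)\|_\infty\le\|a_i\|_\infty,\qquad\|v(t)\|_\infty\le M.\tag{1.5}
$$

*The solution is unique if the $A_j$ do not depend on $v$. It is classical for $t>0$ if $A_j=d_jI$ with all $d_j>0$.*

*Moreover, $L(M)$ can be replaced in (1.4) by $L(M)^{1-\theta}$ in the following cases.*

*(a) Some $A_i$, $i\ge1$, obeys (1.3), as always happens for $N\ge2$. Then $\theta=\theta(n,\Lambda,\epsilon)\in(0,1)$, and $C$ also depends on $\epsilon$.*

*(b) $A_0=d_0I$, and $A_i=d_iI$ with $d_i>0$ for some $i\ge1$. Then any $0<\theta<\min(1,d_i/d_0)$ is allowed, and $C$ also depends on $\theta$ and $d_i/d_0$.*

**Corollary 1.1** *Let $f=v^m$ with $m\ge1$ and $E=0$, or $f=v^me^{-E/v}$ with $m\ge0$ and $E>0$. Then for all $t\ge0$*

$$
\|v(t)\|_\infty\le\max\big\{2\|a_0\|_\infty,\ C\big((1+m)K+\sqrt{EK}\big)\big\},\qquad C=C(n,N,\alpha,\Lambda).\tag{1.6}
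$$

*If $N\le2$ and $A_j=d_jI$ with $0\le d_i\le d_0$, where $d_1+d_2>0$ when $N=2$, then $C$ depends only on $n$ and $\alpha$.*

**Corollary 1.2** *Let $\liminf_{s\to\infty}f(s)>0$ and $f(s)\le c\exp(s^\rho)$. Then for all bounded nonnegative data there is a global solution, and every solution is bounded uniformly in time, in each of these cases:*

*(i) $\rho<1$;*

*(ii) case (a) holds and $\rho<1/(1-\theta)$, a range that includes $f=e^v$;*

*(iii) $A_j=d_jI$ with $d_0>0$, at most one $d_i$ vanishes, and $\rho\,(d_0-\max_{i\ge1}d_i)<d_0$.*

Hypothesis (1.3) cannot be waived for a second reactant.

**Theorem 1.2** *Let $n\ge1$, $N=2$, $\omega=u_1u_2v^m$ with $m\ge1$, $A_0=I$ and $a_0\equiv1$. There are a piecewise constant function $0<d(t)\le1$ and data $0\le a_1,a_2\le1$ such that, for $A_1=A_2=d(t)I$, the solution is global and*

$$
\limsup_{t\to\infty}\frac{\|v(t)\|_\infty}{\log t}>0.
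$$

**Remark 1.1** *For the system of [3], estimate (1.6) reads $\|v(t)\|_\infty\le\max\{2\|a_0\|_\infty,\,C(n)(1+m)\|a_1\|_\infty\}$ for every Lewis number $d_0/d_1\ge1$. For $N=\alpha_1=1$ and $d_1>0$, Corollary 1.2 (iii) is the result of [13]. By [14], the exponent in (iii) cannot be raised in general. We do not treat its endpoint.*

**Remark 1.2** *The hypotheses allow transport coefficients proportional to $(1+v)^s$ for any $s\ge0$. They also allow advection by an incompressible flow with a bounded antisymmetric stream matrix $B$, on taking $A_j=d_jI+B$ with $d_j>0$. Smooth steady periodic flows of mean zero are of this type.*

Section 2 solves a truncated system for all time. Section 3 contains the local estimates of $\omega$. In section 4 we derive the uniform bound and prove Theorem 1.1 and its corollaries. Section 5 gives the example of Theorem 1.2.

# 2 Global Existence of Solutions to a Truncated System

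In this section we fix $M>0$ and solve (1.1) with $v$ replaced by $\min(v,M)$ in $A_j$ and in $f$. It is enough to do so on a finite interval $[0,T]$ for arbitrary bounded nonnegative data, and then to concatenate. Constants in this section may depend on all the data.

Let $\|\cdot\|$ be the norm of $L^2(R^n,e^{-|x|}dx)$. Let $X$ be the closed convex set of functions $0\le\bar v\le M$ in $L^2((0,T)\times R^n,e^{-|x|}dx\,dt)$. Given $\bar v\in X$, insert it in $A_j$ and $f$. The equations for the $u_i$ then form a semilinear system. After the reaction term is cut off outside $[0,K]^N$, Picard iteration gives a unique bounded solution. The maximum principle gives $0\le u_i\le\|a_i\|_\infty$, so the cut-off is inactive. Now solve the linear equation for $v$, and set $\Phi(\bar v)=\min(v,M)$.

The functions $v$ are uniformly bounded. By the energy inequality they are bounded in $L^2(0,T;H^1_{loc})$, with $v_t$ bounded in $L^2(0,T;H^{-1}_{loc})$. The Aubin–Lions lemma shows that $\Phi(X)$ is relatively compact in $X$.

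To check continuity, write $u_0=v$, and let $u_j'$ correspond to $\bar v'\in X$. Test the equation for $u_j'-u_j$ with $(u_j'-u_j)e^{-|x|}$. Gronwall's inequality gives

$$
\sup_t\sum_j\|u_j'-u_j\|^2\le C\int_0^T\Big(\|f(\bar v')-f(\bar v)\|^2+\sum_j\|(A_j(\bar v')-A_j(\bar v))\nabla u_j\|^2\Big)dt,\tag{2.1}
$$

where the term $j=N$ on the right is absent if $A_N\equiv0$. As $\bar v'\to\bar v$ in $X$, the right side tends to zero by dominated convergence. Schauder's theorem gives a fixed point of $\Phi$, which solves the truncated system.

If the $A_j$ do not depend on $v$, the same computation and the Lipschitz continuity of $f$ show that solutions of (1.1) are unique. If $A_j=d_jI$ with all $d_j>0$, interior regularity for the heat equation makes them classical for $t>0$.

# 3 Local Estimates of the Reaction Rate

In this section the matrices are measurable functions of $(t,x)$, and $\omega$ is any bounded nonnegative function. We write $Q_r=(-r^2,0)\times B_r$, and $\langle\cdot\rangle_Q$ for the mean over $Q$. Suprema and infima are essential ones. Test functions depending on the solution are justified as usual by Steklov averages. Unless otherwise stated, $c$ and $C$ depend only on $n,N,\alpha,\Lambda$.

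Call $A$ *elliptic* if $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. We use the weak Harnack inequality of Moser [11] and Trudinger [12] in the following form. If $A$ is elliptic, $w\ge0$ is a bounded supersolution of $w_t=\nabla\cdot(A\nabla w)$ in $Q_{2r}$, $0<\eta<1$ and $0<q<1+2/n$, then

$$
\Big(r^{-n-2}\int_{-r^2}^{-\eta r^2}\!\int_{B_r}w^q\Big)^{1/q}\le C(n,\Lambda,q,\eta)\inf_{Q_{\sqrt\eta\,r/2}}w.\tag{3.1}
$$

It will matter that $q>1$ is allowed.

We begin with one reactant. Let $u\ge0$ be a bounded solution of $u_t=\nabla\cdot(A\nabla u)-\omega$ in $Q_{2r}$, where we only assume $|A\xi|^2\le\Lambda A\xi\cdot\xi$. We claim that for $1<p\le2$ and $b=\langle u^p\rangle_{Q_{2r}}$,

$$
\sup_{-r^2<t<0}r^{-n}\int_{B_r}u^p\le C_p\,b,\qquad r^{-n}\iint_{Q_r}\omega\le C_p\,b^{1/p}.\tag{3.2}
$$

By scaling take $r=1$. Let $\zeta$ be a cut-off equal to one on $Q_1$ and vanishing near the parabolic boundary of $Q_2$. Put $w=u+\delta$ with $\delta>0$, and $\mathcal E=A\nabla w\cdot\nabla w$, so that $|A\nabla w|\le(\Lambda\mathcal E)^{1/2}$. Test the equation with $w^{p-1}\zeta^2$ and drop the term containing $\omega$. Young's inequality gives

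$$
\sup_t\int w^p\zeta^2+\iint w^{p-2}\mathcal E\zeta^2\le C_p\iint_{Q_2}w^p.
$$

Testing next with $\zeta^2$, and using this bound and Hölder's inequality, we get

$$
\iint\omega\zeta^2\le C\iint_{Q_2}w+C\Big(\iint w^{p-2}\mathcal E\zeta^2\Big)^{1/2}\Big(\iint_{Q_2}w^{2-p}\Big)^{1/2}\le C_p\Big(\iint_{Q_2}w^p\Big)^{1/p}.
$$

Letting $\delta\to0$ proves (3.2).

If $0\le u\le1$ solves the equation on $[0,T]\times R^n$, we can do the same with $p=2$ and a time independent cut-off. The additional terms at the initial time are at most $Cr^n$. Hence

$$
\int_s^t\!\int_{B_r(x)}\omega\le Cr^n\qquad\text{for }x\in R^n,\quad0\le s<t\le T,\quad t-s\le r^2.\tag{3.3}
$$

We turn to $N$ reactants. Suppose that $0\le u_i\le1$ solve $u_{i,t}=\nabla\cdot(A_i\nabla u_i)-\omega$ in $Q_R$, and that in $Q_R$, for some $\mu>0$,

$$
\begin{gathered}
|A_i\xi|^2\le\Lambda\epsilon^2A_i\xi\cdot\xi\quad(i\le N),\qquad A_i\xi\cdot\xi\ge\Lambda^{-1}\epsilon^2|\xi|^2\quad(i<N),\\
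\omega\ge\mu\,(\min_iu_i)^\alpha.
\end{gathered}\tag{3.4}
$$

Define

$$
r_k=2^{-k}R,\qquad Q^k=Q_{r_k},\qquad h_k=r_k^{-n}\iint_{Q^k}\omega,
$$

and let $J$ be the largest integer with $\mu r_J^2\ge1$. By (3.2), $h_k\le C$ for $k\ge1$. The goal of this section is the estimate

$$
\sum_{1\le k\le J}h_k\le C,\tag{3.5}
$$

with $C$ independent of $\mu$, $R$ and $\epsilon$. We may assume $J\ge1$.

First let $\epsilon=1$. Fix

$$
q=1+\frac1n,\qquad p=1+\frac1{2n},\qquad\sigma=\frac12\Big(1-\frac pq\Big),\qquad\beta=\frac pq+\sigma<1.
$$

In this case we prove the stronger bound

$$
\sum_{1\le k\le J}h_k^\beta\le C.\tag{3.6}
$$

Set

$$
b_k=\langle u_N^p\rangle_{Q^k},\qquad U_{i,k}=\sup_{Q^k}u_i,\qquad U_k=\min_{i<N}U_{i,k},
$$

with $U_k=1$ if $N=1$. The sequences $U_{i,k}$ and $U_k$ are nonincreasing in $k$. All reactants have the same sink $\omega$, so (3.2) gives both $h_{k+1}\le Cb_k^{1/p}$ and $h_{k+1}\le CU_k$. Therefore

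$$
h_{k+1}^\beta\le Cy_k,\qquad y_k:=b_k^{1/q}U_k^\sigma\le1.\tag{3.7}
$$

For $1\le k\le J$ put

$$
\delta_k=(\mu r_k^2)^{-1/(\alpha+1)}\le4^{-(J-k)/(\alpha+1)}.
$$

Every fixed positive power of $\delta_k$ has a bounded sum over these $k$. Where all $u_i$ exceed $\delta_k$, we have $\omega\ge\mu\delta_k^\alpha$. Since $h_k\le C$, it follows that

$$
|Q^k\cap\{\min_iu_i>\delta_k\}|\le\frac{Cr_k^n}{\mu\delta_k^\alpha}=C\delta_kr_k^{n+2}.\tag{3.8}
$$

Let $\eta=4^{-l}$, where $l\ge1$ is an integer to be chosen, and define

$$
\Sigma^k=(-r_k^2,-\eta r_k^2)\times B_{r_k},\qquad\phi_{i,k}=\frac{|\Sigma^k\cap\{u_i\le\delta_k\}|}{|Q^k|}.
$$

By the first inequality in (3.2), the slab $Q^k\setminus\Sigma^k$ contributes at most $C\eta b_{k-1}$ to $b_k$. At a point of $\Sigma^k$, either $u_N\le\delta_k$, or all reactants exceed $\delta_k$, or $u_i\le\delta_k$ for some $i<N$. With (3.8) this gives

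$$
b_k\le C\eta\,b_{k-1}+C\delta_k+\sum_{i<N}\phi_{i,k}.
$$

Fix $l$ so that $(C\eta)^{1/q}\le1/2$. Take the power $1/q$, multiply by $U_k^\sigma$, and use $U_k\le U_{k-1}\le U_{i,k-1}$:

$$
y_k\le\frac12y_{k-1}+C\delta_k^{1/q}+\sum_{i<N}\phi_{i,k}^{1/q}U_{i,k-1}^\sigma.\tag{3.9}
$$

For $i<N$, write $U=U_{i,k-1}$ and $U'=U_{i,k+l+1}$. The function $U-u_i$ is a nonnegative supersolution in $Q^{k-1}$, and $A_i$ is elliptic. So (3.1) with $r=r_k$ yields

$$
(U-\delta_k)_+\,\phi_{i,k}^{1/q}\le C(U-U').
$$

If $U\ge2\delta_k$, we multiply by $U^{\sigma-1}$ and use $\sigma U^{\sigma-1}(U-U')\le U^\sigma-U'^{\,\sigma}$. If $U<2\delta_k$, we use $\phi_{i,k}\le1$. In both cases

$$
\phi_{i,k}^{1/q}U_{i,k-1}^\sigma\le C\big(U_{i,k-1}^\sigma-U_{i,k+l+1}^\sigma\big)+C\delta_k^\sigma.\tag{3.10}
$$

The differences in (3.10) telescope, with sum at most $l+2$. Summing (3.9) over $1\le k\le J$ gives $\sum_{k=0}^Jy_k\le C$. By (3.7) this proves (3.6).

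Now let $\epsilon\le1$ be arbitrary. Replacing $\Lambda$ by $4\Lambda$, we may assume that $\epsilon=2^{-\nu}$ with $\nu\ge0$ an integer. For $|x|\le R/2$, the cylinder $(-r_1^2,0)\times B_{\epsilon r_1}(x)$ lies in $Q_R$. Dilate it in space by the factor $1/\epsilon$ and apply (3.6). We obtain

$$
\sum_{2\le j\le J}g_j(x)^\beta\le C,\qquad g_j(x):=(\epsilon r_j)^{-n}\int_{-r_j^2}^0\int_{B_{\epsilon r_j}(x)}\omega.\tag{3.11}
$$

If $\nu+2\le k\le J$, then $\epsilon r_{k-\nu}=r_k$, so that $h_k\le g_{k-\nu}(0)$. By (3.11), these $h_k$ have a bounded sum.

It remains to consider $2\le k\le\min(J,\nu+1)$. Put $\Omega(y)=\int_{-r_k^2}^0\omega(t,y)\,dt$. Take nested dyadic grids in $R^n$ whose cubes of generation $j$ have diameter $\epsilon r_j$. The cubes of generation two that meet $B_{r_k}$ lie in $B_{2r_k}\subset B_{R/2}$, because $\epsilon r_2\le r_k$. Hence $\Omega$ has mean at least $ch_k$ on one of them, say $P_2$.

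Choose successively $P_2\supset P_3\supset\dots\supset P_k$, with $P_j$ of generation $j$, so that the mean of $\Omega$ does not decrease. Take $x\in P_k$. For $2\le j\le k$, the cube $P_j$ lies in the closure of $B_{\epsilon r_j}(x)$ and fills a fixed fraction of it. Also $r_j\ge r_k$. Thus $g_j(x)\ge ch_k$ for all these $j$, and (3.11) gives

$$
h_k\le C(k-1)^{-1/\beta}.
$$

This is summable since $\beta<1$. Together with $h_1\le C$, it completes the proof of (3.5).

# 4 Uniform in Time Bounds of Solutions

In this section we consider a solution of (1.1) on $[0,T]$. The temperature is continuous for $t>0$, by the De Giorgi–Nash–Moser theorem. Let $M$ be its supremum over $(0,T)\times R^n$, and suppose that $M>0$, $M\ge2\|a_0\|_\infty$ and $L=L(M)<\infty$. We shall prove

$$
M\le CKL^{1-\theta},\tag{4.1}
$$

where $\theta=0$ in general, and $\theta$ is as in Theorem 1.1 in cases (a) and (b).

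Regard the $A_j$ as functions of $(t,x)$. Divide $u_i$, $v$, $\omega$ and $M$ by $K$, and divide $x$ by $\kappa(M)^{1/2}$, with $\kappa$ evaluated at the original $M$. Write $\Lambda$ for $\Lambda^2$. Then, everywhere,

$$
0\le u_i\le1,\qquad0\le\omega\le\bar\mu,\qquad|A_0\xi|^2\le\Lambda A_0\xi\cdot\xi,
$$

and the first condition in (3.4) holds. In particular (3.3) holds. On the set $\{v>M/2\}$, the matrix $A_0$ is elliptic and all of (3.4) holds. Here $\bar\mu$ and $\mu$ are $K^{\alpha-1}$ times the maximum and the minimum in the definition of $L$, so that

$$
L=1+\log(\bar\mu/\mu).
$$

We have to show that $M\le CL^{1-\theta}$.

We need a lemma of De Giorgi type, in a version that is standard for degenerate equations (see [4]). There is $Y_*=Y_*(n,\Lambda)\in(0,1)$ such that, for any translate of $Q_{2R}$ contained in $(0,T)\times R^n$,

$$
|Q_{2R}\cap\{v<3M/4\}|\le Y_*|Q_{2R}|\quad\Longrightarrow\quad v\ge5M/8\ \text{ in }Q_R.\tag{4.2}
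$$

To verify this, scale so that $M=1$ and $2R=1$. Put

$$
k_j=(5+2^{-j})/8,\qquad s_j=(1+2^{-j})/2,\qquad Y_j=|Q_{s_j}\cap\{v<k_j\}|.
$$

Let $\zeta_j$ be the usual cut-off between $Q_{s_{j+1}}$ and $Q_{s_j}$. Testing with $(k_j-v)_+\zeta_j^2$ and using $\omega\ge0$, we find

$$
\sup_t\int(k_j-v)_+^2\zeta_j^2+\iint_{\{v<k_j\}}\zeta_j^2A_0\nabla v\cdot\nabla v\le C4^jY_j.
$$

The function $w_j=(k_j-\max(v,1/2))_+$ is at most $(k_j-v)_+$, and its gradient vanishes almost everywhere outside $\{1/2<v<k_j\}$. On that set $A_0$ is elliptic. Hence

$$
\sup_t\int(w_j\zeta_j)^2+\iint|\nabla(w_j\zeta_j)|^2\le C4^jY_j.
$$

The parabolic Sobolev inequality bounds $\iint(w_j\zeta_j)^{2+4/n}$ by $C(4^jY_j)^{1+2/n}$. Since $w_j\ge2^{-j-4}$ where $v<k_{j+1}$, we get $Y_{j+1}\le C^{j+1}Y_j^{1+2/n}$. So $Y_j\to0$ if $Y_0$ is small enough, which is (4.2).

Next we find a hot cylinder below a near maximum of $v$. Let $\tilde A=A_0$ on $\{v>M/2\}$ and $\tilde A=I$ elsewhere. In case (b), take $\tilde A=A_0$ everywhere. The function $V=(v-M/2)_+$ vanishes initially, and

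$$
V_t-\nabla\cdot(\tilde A\nabla V)\le\omega.
$$

Let $0<\delta\le1/4$ be a constant to be chosen. Take a point $(t_0,x_0)$ with $t_0>0$ at which $V\ge(1/2-\delta)M$, and move it to the origin. For $s<0$, let $\Gamma(s,y)$ be the fundamental solution for $\tilde A$, from $(s,y)$ to the origin. Write

$$
G_\gamma(s,y)=|s|^{-n/2}e^{-\gamma|y|^2/|s|}.
$$

By Aronson's theorem [1] for elliptic matrices, there are positive constants depending only on $n$ and $\Lambda$ such that

$$
cG_{\bar\gamma}\le\Gamma\le CG_{\gamma_0},\qquad\int\Gamma(s,y)\,dy=1.\tag{4.3}
$$

Define $H(\tau)=\int_{-\tau}^0\int\Gamma\omega\,dy\,ds$, a continuous nondecreasing function with $H(0)=0$. The comparison principle gives

$$
V(0,0)\le\int\Gamma(-\tau,y)V(-\tau,y)\,dy+H(\tau),\qquad0<\tau\le t_0.\tag{4.4}
$$

Taking $\tau=t_0$, we see that $H(t_0)\ge\delta M$. So there is $R>0$ with $4R^2\le t_0$ and

$$
H(4R^2)=\delta M.\tag{4.5}
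$$

For $-4R^2\le s<0$, (4.4) and (4.5) imply $\int\Gamma\,(M/2-V)\,dy\le2\delta M$. The integrand is nonnegative, and $M/2-V\ge M/4$ where $v<3M/4$. Therefore

$$
\int_{\{v(s,\cdot)<3M/4\}}\Gamma(s,y)\,dy\le8\delta.
$$

The part of $Q_{2R}$ where $|s|\le2Y_*R^2$ has relative measure $Y_*/2$. On the remaining part, $\Gamma\ge cR^{-n}$ by (4.3). Hence

$$
|Q_{2R}\cap\{v<3M/4\}|\le(Y_*/2+C\delta)|Q_{2R}|.
$$

Fix $\delta=\delta(n,\Lambda)$ so that $C\delta\le Y_*/2$. By (4.2), $v>M/2$ in $Q_R$. Thus (3.4) holds in $Q_R$, and (3.5) is available.

We now estimate the left side of (4.5), in the notation of section 3. On $(-4R^2,0)\times R^n$ outside $Q^1$,

$$
\Gamma\le CR^{-n}(1+|y|/R)^{-n-1}.
$$

Covering $R^n$ by balls of radius $2R$ centered on a lattice and using (3.3), we see that this region contributes at most $C$. On the shell $S_k=Q^k\setminus Q^{k+1}$ we have $G_\gamma\le C_\gamma r_k^{-n}$, and so

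$$
\iint_{S_k}G_\gamma\,\omega\le C_\gamma h_k,\qquad k\ge1,\quad\gamma>0.\tag{4.6}
$$

The shells with $\mu r_k^2\ge1$ contribute at most $C$ in total, by (3.5). The same is true of those with $\bar\mu r_k^2\le1$, since $h_k\le C\bar\mu r_k^2$. Let $S$ be the union of the remaining shells, for which $1/\bar\mu<r_k^2<1/\mu$. There are at most $L$ of them, and each has $h_k\le C$. We have shown that

$$
\delta M\le C+\iint_S\Gamma\omega,\qquad\iint_SG_\gamma\,\omega\le C_\gamma L.\tag{4.7}
$$

With $\gamma=\gamma_0$, this proves (4.1) for $\theta=0$.

In cases (a) and (b) we improve the estimate on $S$, and the constants may now have the further dependence stated in Theorem 1.1. The argument combines the bound on the reactant's potential from [10] with the interpolation of kernels used in [5].

Let $u_i$ be the reactant singled out in (a) or (b). In case (a), let $A'=A_i$ in $Q_R$ and $A'=I$ elsewhere. In case (b), let $A'=A_i$. Let $w$ solve

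$$
w_t-\nabla\cdot(A'\nabla w)=\omega1_{Q^1},\qquad w=0\ \text{ for }t\le-R^2/4.
$$

Aronson's upper bound gives $w\le Ch_1\le C$ for $|x|\ge3R/4$. The sum $w+u_i$ is a subsolution in $Q_R$, and it is at most $C+1$ near the parabolic boundary. The maximum principle and the continuity of $w$ give $w(0,0)\le C+1$. By the Gaussian lower bound for $A'$, there is $\gamma_1>0$ with

$$
\iint_{Q^1}G_{\gamma_1}\omega\le C.\tag{4.8}
$$

For $0<\theta<\min(1,\gamma_0/\gamma_1)$, put $\gamma=(\gamma_0-\theta\gamma_1)/(1-\theta)>0$. Then $G_{\gamma_0}=G_{\gamma_1}^\theta G_\gamma^{1-\theta}$. Hölder's inequality, (4.7) and (4.8) give

$$
\iint_S\Gamma\omega\le C\Big(\iint_SG_{\gamma_1}\omega\Big)^\theta\Big(\iint_SG_\gamma\,\omega\Big)^{1-\theta}\le CL^{1-\theta}.
$$

In case (a), $\gamma_0$ and $\gamma_1$ depend only on $n,\Lambda,\epsilon$. In case (b), both kernels are exact Gaussians, and $\gamma_0/\gamma_1=d_i/d_0$. This proves (4.1) in all cases.

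**Proof of Theorem 1.1:** Let $C$ be the constant in (4.1). Let $M$ satisfy (1.4), with $L^{1-\theta}$ in place of $L$ in cases (a) and (b). Consider any solution of (1.1), or the global solution of the system truncated at $M$ from section 2. The bounds on the $u_i$ follow from the maximum principle.

Let $M(T)$ be the supremum of $v$ over $(0,T)\times R^n$. Since $\omega$ is bounded on finite intervals, the maximum principle shows that $M(T)$ is continuous, and that $M(0+)\le\|a_0\|_\infty<M$. Suppose that $M(T)=M$ for some $T$. The truncation is then inactive on $[0,T]$, so (4.1) applies and contradicts the choice of $M$. Hence $M(T)<M$ for all $T$. This gives (1.5), and shows that the solution of the truncated system is a global solution of (1.1). Uniqueness and regularity were obtained in section 2. ∎

**Proof of the corollaries:** In Corollary 1.1, $L(M)=1+m\log2+E/M$. So (1.4) holds when $M$ is the right side of (1.6), with a larger constant $C$. For scalar diffusivities and $N=1$, take $\kappa=d_0$ and $\Lambda=\epsilon=1$. For $N=2$, label the reactants so that $d_2\le d_1$, and take $\kappa=d_0$, $\Lambda=1$ and $\epsilon^2=d_1/d_0$.

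In Corollary 1.2, $L(M)=O(M^\rho)$ as $M\to\infty$. So the condition on $M$ holds for large $M$ whenever $\rho(1-\theta)<1$. This gives (i) and (ii). In (iii), label a reactant of least diffusivity last; then (1.2) and (1.3) hold for some $\Lambda$. Apply case (b) to a reactant of greatest diffusivity, or apply (i) if that diffusivity is zero. ∎

# 5 Logarithmic Growth with Two Degenerate Reactants

In this section we take the setting of Theorem 1.2. We arrange for finely layered reactants to mix in a sequence of regions converging parabolically to one point.

The function $d(t)$ will take finitely many positive values on each bounded interval. Corollary 1.1, with $\Lambda$ depending on the interval, and uniqueness then give a global solution. Since $v\ge1$, we have $\omega\ge u_1u_2$. Take $a_1=(w_0)_+$ and $a_2=(-w_0)_+$ with $|w_0|\le1$. Then

$$
w:=u_1-u_2=e^{b(t)\Delta}w_0,\qquad b(t)=\int_0^td(s)\,ds.
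$$

We first claim that there are constants $\lambda>2$, $\rho_0>\lambda$ and $c>0$, depending only on $n$, with the following property. Let $\ell\ge1$ and $r\ge\rho_0\ell$. Suppose that $d$ is constant on an interval $\mathcal I=(t_1,t_1+3r^2)$, that $b$ increases from $\ell^2$ to $\lambda\ell^2$ on $\mathcal I$, and that $w_0=\sin(x_1/\ell)$ in $B_{2r}(y)$. Then

$$
h:=r^{-n}\int_{\mathcal I}\int_{B_r(y)}\omega\ge c.\tag{5.1}
$$

Indeed, Chebyshev's inequality for the heat kernel gives, on $\mathcal I\times B_r(y)$,

$$
|w-e^{-b/\ell^2}\sin(x_1/\ell)|\le4nb/r^2\le4n\lambda/\rho_0^2.\tag{5.2}
$$

Let $0\le\varphi\le1$ be a smooth cut-off supported in $B_r(y)$, equal to one on $B_{r/2}(y)$, with $|\Delta\varphi|\le Cr^{-2}$. Put $P(t)=r^{-n}\int u_1\varphi$. Since $u_1\ge w_+$, (5.2) shows that $P(t_1)\ge4c_1$ for some $c_1=c_1(n)>0$, provided $\rho_0$ is large in terms of $\lambda$. For such $\rho_0$, the equation for $u_1$ gives

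$$
P(t)\ge P(t_1)-C\lambda/\rho_0^2-h\ge3c_1-h,\qquad t\in\mathcal I.
$$

If $h\ge c_1$, the claim holds. Otherwise $P\ge2c_1$ on $\mathcal I$. On the second half of $\mathcal I$, (5.2) gives $|w|\le\eta:=e^{-\lambda/2}+4n\lambda/\rho_0^2$ in $B_r(y)$, and so $\omega\ge u_1^2-\eta$ there. By the Cauchy–Schwarz inequality,

$$
h\ge\frac32r^2\Big(\frac{4c_1^2}{|B_1|}-\eta|B_1|\Big).
$$

Choosing first $\lambda$ and then $\rho_0$ large makes $\eta\le2c_1^2/|B_1|^2$. Since $r\ge1$, (5.1) follows.

**Proof of Theorem 1.2:** Set $d=1$ on $[0,1]$ and $s_1=1$. Suppose that $d$ has been defined on $[0,s_k]$. Put $J=2^k$, and for $1\le j\le J$ define

$$
\ell_j^2=\lambda^{j-1}b(s_k),\qquad r_j=2^{J-j}\rho_0\ell_J,\qquad T_k=s_k+4r_1^2,\qquad\mathcal I_j=(T_k-4r_j^2,\,T_k-r_j^2).
$$

The intervals $\mathcal I_j$ are consecutive. They run from $s_k$ to $s_{k+1}:=T_k-r_J^2$. On $\mathcal I_j$ set

$$
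d=\frac{(\lambda-1)\ell_j^2}{3r_j^2}\le1,
$$

so that $b$ increases there from $\ell_j^2$ to $\lambda\ell_j^2$. Since $s_{k+1}\ge s_k+3$, this defines $d$ for all time.

Let $y_j=z_k+8r_je_1$, where $e_1$ is the first unit vector. The balls $B_{2r_j}(y_j)$, $1\le j\le J$, are disjoint. Choose $z_k\in R^n$ so that they also avoid the balls of all earlier stages. Put $w_0=\sin(x_1/\ell_j)$ on $B_{2r_j}(y_j)$. At points belonging to no ball of any stage, put $w_0=0$.

On $\mathcal I_j\times B_{r_j}(y_j)$, the heat kernel evaluated at $(T_k,z_k)$ is at least $cr_j^{-n}$. Duhamel's formula and (5.1) give

$$
v(T_k,z_k)\ge cJ=c\,2^k.
$$

On the other hand, $b(s_k)=\lambda^{2^k-2}$. Hence $T_k\le s_k+4\rho_0^2(4\lambda^2)^{2^k}$, and $s_k\le T_{k-1}$ for $k\ge2$. It follows that $\log T_k\le C2^k$. Thus $v(T_k,z_k)\ge c\log T_k$ with $T_k\to\infty$. ∎
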